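\documentclass[aps,prc,preprint]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}

\title{Two-Body Currents and the Sign of the Nucleon Strange Magnetic
Form Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a conserved two-body current which cancels the spurious
magnetic form factor of the light-cone kaon cloud model, for any
invariant-mass vertex function and at all $Q^2$. Subtracting this form
factor instead, which is known to give a positive strange magnetic
moment, misses the covariant one-loop result by exactly
$g_{KN\Lambda}^2/16\pi^2$ in the pointlike limit. With the completed
current we prove that the $K\Lambda$ cloud gives $G_M^S(Q^2)<0$ at every
spacelike $Q^2$, for every positive, non-increasing vertex function.
The statement fails without monotonicity, and also for a hyperon heavier
than about 1.21 GeV.
\end{abstract}

\maketitle

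The strange vector form factors are among the few properties of the
nucleon which come entirely from its sea. Parity-violating electron
scattering, beginning with the SAMPLE experiment, has shown them to be
small \cite{EXP}. Lattice QCD finds a negative strange magnetic moment
$\mu_S\equiv G_M^S(0)$ \cite{LAT}, a recent continuum value at physical
quark masses being $\mu_S=-0.01792(195)(18)$ n.m. \cite{ETM}.

The simplest explanation of this sign is the fluctuation of the nucleon
into a kaon and a $\Lambda$. Negative values have been obtained from kaon
loops with seagull terms \cite{LOOP}, on the light-cone \cite{MM1}, and
more recently in nonlocal chiral effective theory \cite{NONLOCAL}.
It was observed in Ref.~\cite{MM1} that the ``+'' component of the current
gives $\mu_S<0$ for any vertex function. At $Q^2>0$, however, the Dirac
and Pauli form factors can compete. To our knowledge the sign of their sum
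has only been found by evaluating it with particular regulators, over a
limited range of $Q^2$.

Even at $Q^2=0$ the light-cone prediction has been questioned.
A one-body current is not covariant, and its matrix element contains
spurious form factors \cite{KM}. Malheiro and Melnitchouk \cite{MM2}
subtracted these and found that $\mu_S$ moves from $-0.074$ to
$+0.010$ n.m., for a monopole vertex with a cut-off of 1 GeV (see also
Ref.~\cite{MM3}). The missing many-body currents were not constructed.

Several known results bear on this problem. In a local field theory $J^+$
is a one-body operator at $q^+=0$ \cite{DYW}, and in light-front quantum
mechanics it is commonly used to define the other components \cite{CC}.
Melikhov and Simula \cite{MS} matched suitable light-front amplitudes to
the Feynman triangle diagram for systems of spin 0 and 1. In the pointlike
Yukawa model, Karmanov, Mathiot and Smirnov \cite{KMS} found that spurious
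form factors survive with light-front cut-offs, but not with enough
Pauli--Villars subtractions.

In this note we treat a general vertex function, and obtain three results.
First, the spurious magnetic term is an integral over the derivative of
the vertex function, and tends to a mass-independent constant when the
cut-off is removed. Second, it is cancelled identically by an explicit
conserved two-body current. Third, and this is the main result, the
magnetic form factor which then remains is negative at all spacelike
$Q^2$, whatever the shape of the falling vertex function.

On the light-front $n\cdot x=0$, with $n^2=n\cdot q=0$, the matrix element
of the one-body strangeness current has the form \cite{KM}
\begin{equation}
J_\mu=\bar u(p')\left[\widehat F_1\gamma_\mu
+\widehat F_2\frac{i\sigma_{\mu\nu}q^\nu}{2M}
+B_1\left(\frac{\not\! n}{n\cdot p}-\frac{1}{(1+\eta)M}\right)P_\mu
+n_\mu(\cdots)\right]u(p),
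\label{Jgen}
\end{equation}
where $P=p+p'$, $q=p'-p$, $Q^2=-q^2$ and $\eta=Q^2/4M^2$. We take $q^+=0$
and ${\bf P}=0$, with bold symbols denoting transverse vectors. As matrices
in light-cone helicity \cite{LB}, with a suitable choice of phases,
\begin{equation}
\frac{J^+}{2p^+}=\widetilde F_1
+\widetilde F_2\,\frac{\sigma_3\,\bm\sigma\cdot{\bf q}}{2M},
\qquad
J^i=\tfrac12[\bm\sigma\cdot{\bf q},\sigma^i]\,\widehat G_M .
\label{Jcomp}
\end{equation}
The two magnetic form factors
$\widetilde G_M=\widetilde F_1+\widetilde F_2$ and
$\widehat G_M=\widehat F_1+\widehat F_2$ are related by \cite{MM2}
\begin{equation}
\widehat G_M=\widetilde G_M-2B_1 .
\label{rel}
\end{equation}
The subtracted form factor of Ref.~\cite{MM2} is $\widehat G_M$, so the
subtraction amounts to reading $G_M$ from the transverse one-body current.
Covariance requires the two readings to agree. The terms proportional to
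$n_\mu$ affect only $J^-$. This component enters neither
Eq.~(\ref{Jcomp}) nor the continuity equation at $q^+=0$, and once $B_1=0$
it can be defined by covariance.

We now specify the model, which is that of Ref.~\cite{MM2}. Write
$Y\equiv M_\Lambda$, $m\equiv m_K$, $g\equiv g_{KN\Lambda}$, and
\[
C=Y^2+m^2,\qquad D=Y^2-m^2,\qquad s_0=(Y+m)^2 .
\]
The $\Lambda$ and the kaon have strangeness charges $+1$ and $-1$,
momentum fractions $y$ and $z=1-y$, and relative momenta $\pm{\bf k}$.
Their invariant mass squared is
$s({\bf k})=({\bf k}^2+Y^2)/y+({\bf k}^2+m^2)/z\ge s_0$.
For pseudoscalar coupling the $N\to K\Lambda$ vertex is
$V=\Gamma{\cal F}(s)$ and the wave function is $-\Gamma\phi$, where
\begin{equation}
\Gamma({\bf k})=\bm\sigma\cdot{\bf k}+\sigma_3a,\qquad
a=Y-yM,\qquad \phi(s)=\frac{{\cal F}(s)}{s-M^2}.
\end{equation}
Overlaps are taken with the measure
$d\Omega=(g^2/16\pi^3)\,dy\,d^2{\bf k}/(y^2z)$. The vertex function
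${\cal F}$ is real and continuously differentiable, with
${\cal F}=O(1/s)$ and $\dot{\cal F}\equiv d{\cal F}/ds=O(1/s^2)$.

Let ${\bf q}$ point along the 1-axis, and let ${\bf k}$ be the mean of the
initial and final relative momenta ${\bf k}_i$ and ${\bf k}_f$. If the
$\Lambda$ is struck, ${\bf k}_f-{\bf k}_i=z{\bf q}$ and the transverse
current is $(2k^i+\frac12[\bm\sigma\cdot{\bf q},\sigma^i])/y$. If the kaon
is struck, ${\bf k}_f-{\bf k}_i=-y{\bf q}$ and the current, including the
charge, is $2k^i/z$. One has
\[
\Gamma({\bf k}_f)\Gamma({\bf k}_i)={\bf k}_i\cdot{\bf k}_f+a^2
+i\sigma_3\,{\bf k}_f\times{\bf k}_i
-a\,\sigma_3\,\bm\sigma\cdot({\bf k}_f-{\bf k}_i),
\]
while the coefficient of $\sigma_3$ in
$\Gamma({\bf k}_f)\sigma_3\Gamma({\bf k}_i)$ is
$a^2-{\bf k}_i\cdot{\bf k}_f$. Each diagram therefore contributes
$\int d\Omega\,\phi(s)\phi(s')\,I$ to a magnetic form factor, with
$s=s({\bf k}_i)$, $s'=s({\bf k}_f)$ and
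\begin{align}
\widetilde I_\Lambda&={\bf k}_i\cdot{\bf k}_f+a^2-2Mza, &
\widehat I_\Lambda&=(a^2-{\bf k}_i\cdot{\bf k}_f+2zk_2^2)/y,\nonumber\\
\widetilde I_K&=-({\bf k}_i\cdot{\bf k}_f+a^2+2Mya), &
\widehat I_K&=-2yk_2^2/z .
\label{I}
\end{align}
These agree with Refs.~\cite{MM1,MM2}, apart from a misprint in the
preprint of Ref.~\cite{MM2}. The term $M_\Lambda^2-y^2M^2$ in
$G_M^{(\Lambda)}$ there should be $(M_\Lambda-yM)^2$, as
Eq.~(\ref{rel}) also requires.

To separate the vertex function from the kinematics we integrate at fixed
$s$ and $s'$, as in the dispersion approach to composite systems
\cite{DISP}. Let $x$ be the momentum fraction of the spectator and
$\xi=1-x$ that of the struck particle. After reversing ${\bf k}$ in the
kaon diagram, ${\bf k}_{i,f}={\bf k}\mp x{\bf q}/2$ in both. Put
\begin{equation}
h=\frac Q2,\qquad v=\frac{k_1}{\xi},\qquad \bar s=\frac{s+s'}2,\qquad
w=\bar s+h^2+v^2 .
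\end{equation}
Then $s'-s=4hv$ and $w=s+(h+v)^2=s'+(h-v)^2$. We also define
\begin{equation}
u=\frac12+\frac{h^2-v^2}{2w},\qquad \epsilon=\frac{D}{2w},\qquad
\tau=\bar s-M^2 .
\end{equation}
At fixed $\bar s$ and $v$, the remaining variables of diagram
$j=\Lambda,K$ lie on the ellipse $k_2^2+w(z-z_j)^2=R_j^2$. With
$y_j=1-z_j$,
\begin{align}
z_\Lambda&=1-u-\epsilon, &
R_\Lambda^2&=wz_\Lambda^2-m^2-v^2=wy_\Lambda^2-Y^2-h^2,\nonumber\\
z_K&=u-\epsilon, &
R_K^2&=wz_K^2-m^2-h^2=wy_K^2-Y^2-v^2 ,
\label{R}
\end{align}
or equivalently
\begin{equation}
R_{\Lambda,K}^2=\frac{ss'}{4w}+\frac{D\epsilon-C}{2}\pm\frac D2(2u-1).
\label{Rpm}
\end{equation}
Diagram $j$ is present where $R_j^2\ge0$, that is, for
\begin{equation}
\bar s\ge C+2\sqrt{(Y^2+h^2)(m^2+v^2)}\quad(\Lambda),\qquad
\bar s\ge C+2\sqrt{(Y^2+v^2)(m^2+h^2)}\quad(K).
\label{supp}
\end{equation}
Setting $k_2=R_j\sin\vartheta$ and $\sqrt w\,(z-z_j)=R_j\cos\vartheta$
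gives $dx\,d^2{\bf k}/(x\xi^2)=dv\,d\bar s\,d\vartheta/(2\sqrt w)$. Hence
\begin{equation}
\widetilde G_M=\frac{g^2}{16\pi^2}\int\frac{dv\,d\bar s}{\sqrt w}\,
\phi(s)\phi(s')
\left[\theta(R_\Lambda^2)\rho_\Lambda+\theta(R_K^2)\rho_K\right],
\label{spec}
\end{equation}
where $\rho_\Lambda=\langle\widetilde I_\Lambda\rangle$,
$\rho_K=\langle z\widetilde I_K/y\rangle$, and the brackets denote the
average over $\vartheta$. The basic averages are
$\langle z\rangle=z_j$ and
$\langle k_2^2\rangle=w\langle(z-z_j)^2\rangle=R_j^2/2$.

Consider first the spurious form factor. The kinematics give
\begin{equation}
{\bf k}_i\cdot{\bf k}_f=k_2^2+\xi^2v^2-x^2h^2
=y\left[z\tau+(Y-M)^2-m^2\right]-2x^2h^2-a^2 .
\label{kk}
\end{equation}
Inserting the last form in Eq.~(\ref{I}), one finds that
$\widehat I_\Lambda-\widetilde I_\Lambda$ and
$z(\widehat I_K-\widetilde I_K)/y$ are both given by
\begin{equation}
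x\xi\tau-2\xi^2v^2+2\left[wz(z-z_j)-k_2^2\right].
\label{diff}
\end{equation}
The square bracket averages to zero. The rest equals
$(\xi/Q)[(s-M^2)k_{f1}-(s'-M^2)k_{i1}]$, whose two terms contribute
equally because $k_1\to-k_1$ exchanges them. Each term cancels one energy
denominator, which is the mark of a contact interaction. Taking
${\bf k}_f$ as the new integration variable ${\bf k}$, and writing
${\cal F}_\lambda={\cal F}(s({\bf k}+\lambda{\bf q}))$, we obtain
\begin{equation}
-2B_1(Q^2)=\frac2Q\int d\Omega\;y\,\phi(s({\bf k}))\,k_1
\left({\cal F}_{-y}+{\cal F}_{-z}\right).
\label{B1}
\end{equation}

Let $\oint$ denote the integral over the azimuth of ${\bf k}$. An
integration by parts in this angle gives
\begin{equation}
\oint k_1{\cal F}_\lambda=\lambda Q\oint k_2\,\partial_2{\cal F}_\lambda
=\frac{2\lambda Q}{yz}\oint k_2^2\,\dot{\cal F}_\lambda .
\label{ang}
\end{equation}
We use this in Eq.~(\ref{B1}) and shift ${\bf k}$ by $x{\bf q}$. With
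$\Delta=zY^2+ym^2-yzM^2>0$, and $|{\bf k}|$ fixed by $s({\bf k})=s$,
\begin{equation}
-2B_1(Q^2)=\frac{g^2}{8\pi^3}\int_0^1dy\sum_{x=y,z}x
\int_{s({\bf 0})}^\infty ds\,\bigl[-\dot{\cal F}(s)\bigr]
\oint\frac{k_2^2\,{\cal F}_x}{({\bf k}+x{\bf q})^2+\Delta}.
\label{B1pos}
\end{equation}
For a positive, non-increasing ${\cal F}$ the subtraction therefore raises
the magnetic form factor at every $Q^2$.

Equation (\ref{B1pos}) allows a direct test of the subtraction. Take
${\cal F}={\cal E}((s-M^2)/L^2)$ with ${\cal E}(0)=1$, a form which
includes the monopole of Ref.~\cite{MM2}, and let $L\to\infty$ at fixed
$Q$. The angular integrand is bounded, and at fixed $(s-M^2)/L^2$ its
integral tends to $\pi{\cal E}$. Since $y+z=1$ and
$-\int{\cal E}\,d{\cal E}=1/2$, dominated convergence gives
\begin{equation}
\widehat G_M(Q^2)-\widetilde G_M(Q^2)\ \longrightarrow\
\frac{g^2}{16\pi^2},
\label{anom}
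\end{equation}
independently of $Q^2$, the masses and the shape of ${\cal E}$. This is a
surface term of the kind met in Ref.~\cite{KMS}. In the same limit
Eq.~(\ref{I}) gives
\begin{equation}
\widetilde G_M(0)=-2M\int d\Omega\,a\,\phi^2\ \longrightarrow\
-\frac{g^2}{16\pi^2}\int_0^1dy\,\frac{2Mz(Y-yM)}{\Delta}
\simeq-1.025\,\frac{g^2}{16\pi^2}.
\label{Feyn}
\end{equation}
The last integral, which is elementary, is precisely the finite one-loop
Feynman result for a local pseudoscalar coupling \cite{LEV}.

Thus, in the limit where the covariant answer is known, the ``+''
component reproduces it and the subtracted form factor does not. The
subtracted moment tends to $-0.025\,g^2/16\pi^2$, and is small because the
integral in Eq.~(\ref{Feyn}) happens to be close to unity for the physical
masses. For an infinitely heavy hyperon, which ought to decouple, it would
tend to $+g^2/16\pi^2$.

It is therefore the transverse current which needs to be corrected.
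A Hamiltonian does not fix its current uniquely, and we make one
assumption: that $J^+$ remains the one-body strangeness density, as it
does in a local theory \cite{DYW}. By Eq.~(\ref{Jcomp}), every covariant
completion with this property has
\begin{equation}
G_M^S=\widetilde G_M .
\label{phys}
\end{equation}
Such a completion is provided by the following $N\to K\Lambda$ current,
together with its hermitian conjugate:
\begin{align}
{\cal S}^i({\bf q})&=\int_{-z}^{y}d\lambda\;
\partial_iV({\bf k}+\lambda{\bf q})
+\left(\sigma^i\,{\bf q}\cdot\bm\nabla
-\bm\sigma\cdot{\bf q}\;\partial_i\right)\Phi,\qquad {\cal S}^+=0,
\nonumber\\
\Phi&=-y\sum_{x=y,z}\frac1x\int_0^xd\lambda\,\lambda\,{\cal F}_\lambda ,
\label{S}
\end{align}
where the derivatives act on ${\bf k}$. The first term is the usual
seagull, obtained by gauging the vertex along a straight line
\cite{SEAGULL}. The second is transverse to ${\bf q}$, and is the one
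which restores rotational invariance. Both are regular at ${\bf q}=0$.
Since
\[
{\bf q}\cdot\bm{\mathcal S}=V({\bf k}+y{\bf q})-V({\bf k}-z{\bf q})
\]
is the commutator of $V$ with the strangeness density, the continuity
equation at $q^+=0$ holds as an operator identity.

The nucleon matrix element of this current is
$X^i({\bf q})+X^i(-{\bf q})^\dagger$, where
$X^i=-\int d\Omega\,\phi\,\Gamma{\cal S}^i$. Dropping terms odd in $k_2$
leaves $X^1=c_0+i\sigma_2c_2$ and $X^2=i\sigma_1c_1+i\sigma_3c_3$, with
real coefficients. Under ${\bf q}\to-{\bf q}$, $c_0$ and $c_3$ are odd,
while $c_1$ and $c_2$ are even. Only $c_3$ survives in the sum, and it
shifts $\widehat G_M$ by $2c_3/Q$.

The seagull contributes
$i\sigma_3\int d\lambda\,(k_1{\cal F}_\lambda
-\lambda Qk_2\partial_2{\cal F}_\lambda)$ to $\Gamma{\cal S}^2$. This
integrates to zero by Eq.~(\ref{ang}), so minimal gauging leaves $B_1$
untouched. The second term of Eq.~(\ref{S}) contributes
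$i\sigma_3Q\,{\bf k}\cdot\bm\nabla\Phi$. Equation (\ref{ang}) implies
$\partial_\lambda(\lambda\oint k_1{\cal F}_\lambda)
=\lambda Q\oint{\bf k}\cdot\bm\nabla{\cal F}_\lambda$, and
$\oint k_1{\cal F}_\lambda$ is odd in $\lambda$. The shift is therefore
\begin{equation}
-2\int d\Omega\,\phi\,{\bf k}\cdot\bm\nabla\Phi
=-\frac2Q\int d\Omega\,y\,\phi\,k_1({\cal F}_{-y}+{\cal F}_{-z})=2B_1 ,
\end{equation}
by Eq.~(\ref{B1}). In view of Eq.~(\ref{rel}), the transverse and ``+''
components of the full current give the same magnetic form factor, at all
$Q^2$ and for every ${\cal F}$.

We can now state the main result. {\em For the physical proton, $\Lambda$
and $K^+$ masses, and for any positive, non-increasing ${\cal F}$,}
\begin{equation}
G_M^S(Q^2)<0\qquad\text{\em for all } Q^2\ge0 .
\label{main}
\end{equation}
At $Q^2=0$ this is the observation of Ref.~\cite{MM1} that $a>0$ in
Eq.~(\ref{Feyn}), so we take $h>0$. Dimensionful numbers below are in
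GeV$^2$, with
\[
M^2=0.88035,\quad Y^2=1.24475,\quad m^2=0.24372,\quad
D=1.00103,\quad s_0=2.59004 .
\]
Note that $Y^2>5m^2$, or equivalently $2C<3D$.

We first evaluate the densities in Eq.~(\ref{spec}). Equations (\ref{I})
and (\ref{kk}) give
$\widetilde I_\Lambda=k_2^2+y^2v^2-z^2(h^2+M^2)+(Y-M)^2$.
Equation (\ref{diff}) gives
$\rho_K=-R_K^2-\langle yz\tau-2z^2v^2\rangle$, in which
$\tau+2v^2=2wy_K-D-M^2$. Eliminating $h^2$ and $v^2$ with
Eq.~(\ref{R}), we find
\begin{align}
\rho_\Lambda&=f(z_\Lambda)
+R_\Lambda^2\left[3z_\Lambda-1+\frac{D-M^2}{2w}\right],
\label{rhoL}\\
\rho_K&=-z_K\left[2Y^2-y_K(D+M^2)\right]
-R_K^2\left[3z_K+\frac{D+M^2}{2w}\right],
\label{rhoK}
\end{align}
where
\begin{equation}
f(z)=z^2(Y^2-M^2)-(1-z)^2m^2+(Y-M)^2
\end{equation}
increases on $[0,1]$, and $f(1/2)\simeq0.0616$.

The total density is not negative everywhere. We shall show that its
positive parts are outweighed by negative parts at the same $s$ and
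smaller $s'$, where the vertex function is at least as large. The
integrand of Eq.~(\ref{spec}) is even in $v$, so we keep $v\ge0$ and
integrate over $v$ at fixed $s$. Then $s'=s+4hv$ increases with $v$.
Write
\[
s=C+2Ym\cosh\alpha,\qquad h=Y\sinh\zeta,\qquad \alpha,\zeta\ge0 .
\]
By Eq.~(\ref{supp}), the $\Lambda$ diagram is present on the interval with
end points $v_\pm=m\sinh(\zeta\pm\alpha)$, which contains $mh/Y<h$.
Likewise the kaon diagram is present on an interval containing $Yh/m>h$.
By Eq.~(\ref{Rpm}), $R_\Lambda^2-R_K^2=D(2u-1)$ has the sign of $h-v$.
There are four regions to consider.

(i) {\em Only the kaon diagram is present.} Since $2Y^2>D+M^2$,
Eq.~(\ref{rhoK}) is strictly negative.

(ii) {\em Both are present, and $v\le h$.} Here $u\ge1/2$, so that
$z_\Lambda\le1/2$ and $z_K\ge1/2-D/2s_0=m/(Y+m)$. Substitute
$R_\Lambda^2=R_K^2+D(2u-1)$ in $\rho_\Lambda+\rho_K$. The coefficient of
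$R_K^2$ is then $2-6u-M^2/w<0$. The square bracket in Eq.~(\ref{rhoL}) is
at most $2-3u$, and $(2u-1)(2-3u)\le1/24$. The first term of
Eq.~(\ref{rhoK}) decreases with $z_K$, and is below $-0.363$ at
$z_K=m/(Y+m)$. Hence
\[
\rho_\Lambda+\rho_K\le f(1/2)+D/24-0.363<-0.25 .
\]

(iii) {\em Both are present, and $v\ge h$.} If not empty, this region is
the interval $[h,v_+]$, on which $0<u\le1/2$. Inserting Eq.~(\ref{Rpm}) in
Eqs.~(\ref{rhoL}) and (\ref{rhoK}) gives
\begin{equation}
\rho_\Lambda+\rho_K=-(s-s_0)\frac{s'(3u-1)}{2w}
+s_0\frac{s'(1-3u)}{2w}+N,
\label{split}
\end{equation}
where
\[
N=\frac{D^2(2-3u)}{2w}+2Y^2u-2MY
+M^2\left(u+\epsilon+\langle yz\rangle_\Lambda
+\langle yz\rangle_K\right).
\]
At fixed $s$ one has
\[
\frac{2(3u-1)}{w^{3/2}}=\frac{\partial}{\partial v}\,\frac{v-h}{w^{3/2}} .
\]
The function $(v-h)/w^{3/2}$ is non-negative and vanishes at $v=h$, while
$s'\phi(s')$ is positive and non-increasing. Integration by parts
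therefore shows that the first term of Eq.~(\ref{split}) makes a
non-positive contribution to Eq.~(\ref{spec}).

The sum of the other two terms is negative pointwise. From
$2wu=\bar s+2h^2\ge s_0$ we have $1/2w\le u/s_0$. Together with
$u(2-3u)\le1/3$ and $yz\le1/4$, this gives
\[
N\le\frac{(Y-m)^2}3+\frac{M^2}2-2MY
+2u\left(Y^2+\frac{M^2Y}{Y+m}\right)<3.711u-1.524 .
\]
Moreover $2wu\le s'\le w$ for $v\ge h$. The second term of
Eq.~(\ref{split}) is thus at most $s_0(1-3u)/2$ for $u\le1/3$, and at most
$s_0(1-3u)/3$ for $u\ge1/3$. The resulting bound on the sum is piecewise
linear in $u$. At $u=0$, $1/3$ and $1/2$ it lies below $-0.22$, $-0.28$
and $-0.09$, respectively.

(iv) {\em Only the $\Lambda$ diagram is present.} This requires $v<h$, so
the region lies to the left of the kaon interval. If not empty, it is an
interval starting at $v_1=\max(0,v_-)$. In this part we abbreviate
$z_\Lambda,y_\Lambda$ to $z,y$, so that
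\begin{equation}
1-2z=\frac{D+h^2-v^2}{w}>0 .
\label{zL}
\end{equation}

We change variables from $v$ to $z$. With $t=h+v$ and $A=2ty-h>0$, one
finds $\partial_vz=A/w$ and $\partial_vA=2y-2tA/w$. Hence
$dv\,\phi(s')/\sqrt w=\omega(z)\,dz$, where
$\omega={\cal F}(s')\sqrt w/[A(s'-M^2)]$. This weight is non-increasing,
because $2y/A\ge1/t\ge t/w$ and $s'-M^2\le w$ imply
\begin{equation}
\partial_v\ln\frac{A(s'-M^2)}{\sqrt w}
=\frac{2y}{A}-\frac{3t}{w}+\frac{4h}{s'-M^2}\ge\frac{2(h-v)}{w}\ge0 .
\end{equation}

Next, $R_K^2<0$ gives $R_\Lambda^2\le D(1-2z-2\epsilon)$. Since
$\epsilon(1-2z-2\epsilon)\le(1-2z)^2/8$, Eq.~(\ref{rhoL}) yields
\[
\rho_\Lambda\le f(z)+\frac{D-M^2}{8}(1-2z)^2+D\,(1-2z)(3z-1)_+ ,
\]
where the subscript $+$ denotes the positive part. In terms of $d=z-0.35$,
which lies between $-0.35$ and $0.15$, the right-hand side is less than
\begin{equation}
H(d)=-0.0254+0.5538\,d+0.1811\,d^2+1.002\,(0.015+0.8\,d-6d^2)_+ .
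\end{equation}
For $d\le0$ we have $H(d)<-0.01$. For $0\le d\le1/60$ we have
$H(d)+H(-d)<-0.02$, and for $d\ge1/60$,
\[
H(d)+H(-d)<-0.0357+0.802\,d-5.64\,d^2<-0.007 .
\]

Let $z_1$ be the value of $z$ at $v_1$. We show below that, throughout the
interval,
\begin{equation}
z_1+z\le 7/10 .
\label{pair}
\end{equation}
Every point with $d>0$ then has its mirror image $-d$ in the interval,
where $H$ is negative and $\omega$ is at least as large. Each such pair
contributes negatively to $\int\omega H\,dz$, as do the unpaired points,
which have $d\le0$. Region (iv) therefore makes a negative contribution.

To prove Eq.~(\ref{pair}), note that the absence of the kaon diagram means
\begin{equation}
w\le\left(\sqrt{Y^2+v^2}+\sqrt{m^2+h^2}\right)^2
\le2(C+h^2+v^2)\le3D+2h^2+2v^2 .
\label{wmax}
\end{equation}
Suppose first that $v_1=0$, so that $1-2z_1=(D+h^2)/(s+h^2)$. Put
$b=h^2/D$ and $e=(h^2-v^2)/D\ge(h-v)^2/D$. Equation (\ref{wmax}) gives
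$w\le D(3+4b-2e)$ and $s+h^2=w-v^2-2hv\le D(3+b+e)$. By the
Cauchy--Schwarz inequality,
\[
2-2(z_1+z)\ge\frac{1+b}{3+b+e}+\frac{1+e}{3+4b-2e}
\ge\frac{(2+b+e)^2}{6+8b+2e+b^2+5be-2e^2}.
\]
The last fraction is at least $3/5$, since five times its numerator minus
three times its denominator is
$2(b-1)^2-5(b-1)e+11e^2+9e\ge0$. This is Eq.~(\ref{pair}).

Suppose next that $v_1=v_->0$, so that $\alpha<\zeta$. At the end points
$v_\pm$ one has $R_\Lambda=0$, and by Eq.~(\ref{R}) the corresponding
values $z_\pm(\alpha)$ satisfy
\[
\frac{z_\pm}{1-z_\pm}=\frac{m\cosh(\zeta\pm\alpha)}{Y\cosh\zeta}
=r\pm T\kappa ,
\]
with $r=(m/Y)\cosh\alpha$, $\kappa=(m/Y)\sinh\alpha$ and $T=\tanh\zeta$.
Let $\alpha_*$ be the value of $\alpha$ for which $v_+=h$. If
$\alpha>\alpha_*$, then $z_1=z_-(\alpha)\le z_-(\alpha_*)$. In addition,
Eqs.~(\ref{zL}) and (\ref{wmax}) give
\[
1-2z\ge\frac{D}{\left(\sqrt{Y^2+h^2}+\sqrt{m^2+h^2}\right)^2}
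=1-2z_+(\alpha_*).
\]
It is therefore enough to show that $z_-+z_+\le7/10$ for
$\alpha\le\alpha_*$.

In this range $v_+\le h$, which reads $\kappa\le T(1-r)$. Since
$r^2-\kappa^2=m^2/Y^2<1/5$, it follows that $r\le3/5$ and
\[
\Pi\equiv r^2-T^2\kappa^2=\frac{m^2}{Y^2}+(1-T^2)\kappa^2
\le\frac15+\frac{(1-r)^2}{4}.
\]
Now $z_-+z_+=2(r+\Pi)/(1+2r+\Pi)$ is at most $7/10$ when $6r+13\Pi\le7$.
The bound $6r+13/5+13(1-r)^2/4$ is convex in $r$, and equals $5.85$ at
$r=0$ and $6.72$ at $r=3/5$. This establishes Eq.~(\ref{pair}).

None of the four regions contributes positively. Region (i) has non-zero
measure and contributes negatively, which completes the proof of
Eq.~(\ref{main}).

Both the masses and the monotonicity of ${\cal F}$ are essential. To see
the role of the masses, let ${\cal F}$ fall to zero just above
$s=C+2m\sqrt{Y^2+h^2}$. By Eq.~(\ref{supp}) only the $\Lambda$ diagram
contributes, from a small neighborhood of $v=R_\Lambda=0$. For small $h$
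its density there approaches
\begin{equation}
f\!\left(\frac{m}{Y+m}\right)=(Y-M)^2-\frac{M^2m^2}{(Y+m)^2}.
\end{equation}
Equation (\ref{main}) is thus false whenever $(Y-M)(Y+m)>Mm$. For the
physical nucleon and kaon this means a hyperon mass above about 1.21 GeV,
less than 100 MeV above that of the $\Lambda$.

To see the role of monotonicity, keep the physical masses and take $h$
large. Choose a point $(s,s')$ of region (iv) close to $v=h$,
$R_\Lambda=0$, where $s\approx2C$ and $\rho_\Lambda\approx f(1/2)>0$.
Let ${\cal F}$ consist of a narrow peak at $s$ and a much smaller one at
$s'$. The first peak has no overlap with itself, since it lies below the
thresholds (\ref{supp}). The positive cross term then dominates. In both
examples ${\cal F}$ can be made strictly positive by adding a sufficiently
small monopole.

One should keep in mind that Eq.~(\ref{main}) is a statement about the
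model of Ref.~\cite{MM2}, and not about QCD. It is unaffected by a common
positive intrinsic form factor of the kaon and the $\Lambda$. It does not
cover an anomalous moment of the $\Lambda$, or other Fock components such
as $K\Sigma$ and $K^*\Lambda$. Nor does it fix the magnitude of $\mu_S$,
which depends on the coupling and the cut-off. For the parameters of
Ref.~\cite{MM2}, the values quoted there imply that the current (\ref{S})
contributes $-0.084$ n.m. The total, $-0.074$ n.m., has the sign of the
lattice result \cite{ETM} but is about four times larger.

In summary, the spurious magnetic form factor of the light-cone kaon cloud
is generated by the gradient of the vertex function. Its subtraction
leaves a finite error, $g^2/16\pi^2$, in the pointlike limit, so the
positive $\mu_S$ obtained in that way is not a consequence of relativistic
covariance. The conserved two-body current (\ref{S}) cancels the spurious
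term exactly, without changing the wave function or the strangeness
density. The resulting $G_M^S$ is negative at every spacelike $Q^2$ for
all positive, non-increasing vertex functions, including monopoles,
dipoles and exponentials with any cut-off. A positive value or a node of
$G_M^S$, found at any $Q^2$ in experiment or on the lattice, could
therefore not be accommodated by any choice of falling vertex function in
this model.

\end{document}
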